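# A short proof of the random-initial-condition limit for small-noise diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baker, Chigansky, Hamza and Klebaner proved that a small-noise diffusion started near an unstable fixed point converges, after a logarithmic time shift, to a solution of the unperturbed equation with a random initial condition. We prove their theorem, under weaker hypotheses, using one stopping time and two explicit nonnegative supermartingales. The proof needs no Yamada–Watanabe approximation, no moment estimates, no intermediate time scale and no appeal to the classical fluid limit theorem.

## 1. The theorem

Let $B$ be a Brownian motion on a filtered probability space satisfying the usual conditions. Let $f:\mathbb R_+\to\mathbb R$ be locally Lipschitz and let $\sigma:\mathbb R_+\to\mathbb R_+$. Assume that there are constants $a,b,L>0$ such that, for all $x,y\ge0$,

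$$(x-y)\big(f(x)-f(y)\big)\le a(x-y)^2, \tag{A1}$$

$$|\sigma(x)-\sigma(y)|\le L|x-y|, \tag{A2}$$

$$|f(x)-ax|+|\sigma(x)-bx|\le Lx^2. \tag{A3}$$

In particular $f(0)=\sigma(0)=0$, $f'(0)=a$ and $\sigma'(0)=b$.

For $0<\varepsilon<1$, let $X^\varepsilon$ and $Y$ be the nonnegative solutions of

$$dX^\varepsilon_t=f(X^\varepsilon_t)\,dt+\sqrt{\varepsilon\sigma(X^\varepsilon_t)}\,dB_t,\qquad X^\varepsilon_0=\varepsilon,$$

$$dY_t=aY_t\,dt+\sqrt{bY_t}\,dB_t,\qquad Y_0=1.$$

As in [1], the classical strong solvability of these equations is part of the setting. Let $\phi_t$ be the flow of $\dot x=f(x)$, and put $T_\varepsilon=a^{-1}\log(1/\varepsilon)$.

**Theorem.** *The limits*

$$H(x)=\lim_{t\to\infty}\phi_t(xe^{-at})\quad(x\ge0),\qquad W=\lim_{t\to\infty}e^{-at}Y_t\quad\text{(a.s.)}$$

*exist and are finite, and*

$$\Delta_\varepsilon:=\sup_{t\ge0}\,e^{-at}\,\big|X^\varepsilon_{T_\varepsilon+t}-\phi_t(H(W))\big|\ \xrightarrow[\varepsilon\to0]{\mathsf P}\ 0 .$$

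This contains the main theorem of [1]. There, $f$ and $\sigma$ are $C^2$ with bounded second derivatives, vanish at $0$ and have positive slopes at $0$. In addition (A1) holds with $a=f'(0)$, and $\sigma$ and $\sigma'$ are bounded. Taylor's formula then gives (A2) and (A3) with $b=\sigma'(0)$ and $L=\|\sigma'\|_\infty+\|f''\|_\infty+\|\sigma''\|_\infty$. The conclusion of [1] is that, for each $T>0$,

$$\sup_{0\le t\le T}\big|X^\varepsilon_{T_\varepsilon+t}-\phi_t(H(W))\big|\xrightarrow[\varepsilon\to0]{\mathsf P}0,$$

and this supremum is at most $e^{aT}\Delta_\varepsilon$.

## 2. Previous work and what is new

The picture of a branching phase followed by a deterministic phase goes back to Kendall [8] and Whittle [9]. Limits with a random initial condition were proved for birth–death processes in [3] and for discrete-time populations in [4, 5]. Bauman, Chigansky and Klebaner [6] obtained a convergence rate in discrete time by a different method, which requires second-order smoothness of $H$. Bansaye, Erny and Méléard [7] give sharp approximations for jump processes, starting the deterministic approximation at hitting times of large levels.

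For the diffusion theorem, the only proof I know is that of Baker, Chigansky, Hamza and Klebaner [1]. Avram and Cresson [2] replace the boundedness of $\sigma$ by conditions on the scale function. They modify one step of [1] and keep the others.

The proof in [1] cuts the trajectory at $\theta T_\varepsilon$, with $1/2<\theta<1$, and again at $T_\varepsilon$. The table lists its parts and their replacements here.

| In [1] | Here |
|---|---|
| Existence of $H$, by differentiating the flow and deriving an integral formula | Monotonicity (Step 1) |
| First and second moment bounds for $X^\varepsilon/\varepsilon$ | Not needed |
| Convergence of $X^\varepsilon_t/\varepsilon$ to $Y_t$ at fixed times, by Yamada–Watanabe smoothing | Itô's formula for a square (Step 3) |
| Extension of this approximation to the growing time $\theta T_\varepsilon$ | Not needed |
| Comparison with the flow on $[\theta T_\varepsilon,T_\varepsilon]$ | One supermartingale, valid for all later times (Step 4) |
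| The Freidlin–Wentzell theorem after $T_\varepsilon$ | Not needed |

Two new ingredients make this possible.

The first is to cut at the time $\tau$ when $e^{-2at}Y_t$ falls to a small level $\delta$. This time does not depend on $\varepsilon$, and it is finite whether $Y$ dies out or survives. Up to time $\tau$ the process $Y$ stays away from zero, so the singularity of the square root plays no role.

The second is the supermartingale (7) below. It shows that switching off the noise at time $\tau$, for ever, costs a normalized squared error of order $e^{-2a\tau}Y_\tau=\delta$.

From [1] I keep the coupling through a common Brownian motion and the use of (A1) in Itô's formula for a squared distance. Step 1 adapts discrete-time arguments: the Lipschitz bound appears in [6], and I recall the monotonicity argument from the work of Chigansky, Jagers and Klebaner (see [4]). The integrating factor in Step 3 is a standard device.

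## 3. Proof

Besides Itô's formula, we use the following textbook facts. Let $S\ge0$ be an Itô process whose drift, meaning its $dt$ coefficient, is nonpositive. Then almost surely $S_t$ has a finite limit, and $S$ stays at $0$ if it ever reaches $0$. Moreover,

$$\mathsf P\Big(\sup_{t\ge0}S_t>\lambda\Big)\le \mathsf E\min(1,S_0/\lambda),\qquad\lambda>0. \tag{M}$$

Indeed, by localization and Fatou's lemma, $S_t\mathbf 1_{\{S_0\le\lambda\}}$ is a nonnegative supermartingale for each $\lambda$. The three assertions are then the convergence theorem, the absorption property and the maximal inequality for such processes [10, Chapter II].

### Step 1. The flow

By (A1), $f(x)\le ax$, so the flow on $\mathbb R_+$ exists for all $t\ge0$. It fixes $0$, and it preserves order because trajectories cannot cross. Also by (A1), $e^{-2at}(\phi_t(x)-\phi_t(y))^2$ is nonincreasing in $t$. Hence

$$|\phi_t(x)-\phi_t(y)|\le e^{at}|x-y|,\qquad 0\le\phi_t(x)\le e^{at}x. \tag{1}$$

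Put $H_t(x)=\phi_t(xe^{-at})$. By (1), each $H_t$ is $1$-Lipschitz, and for $s\ge0$,

$$0\le H_{t+s}(x)=\phi_t\big(\phi_s(xe^{-a(t+s)})\big)\le\phi_t(xe^{-at})=H_t(x).$$

So $H_t(x)$ decreases to a limit $H(x)$.

### Step 2. The stopping time

The process $W_t=e^{-at}Y_t$ is nonnegative with zero drift, so it has a finite limit $W$ almost surely. Consequently the continuous process $e^{-2at}Y_t$, which starts at $1$, tends to $0$. For $\delta\in(0,1)$, the stopping time

$$\tau=\tau_\delta=\inf\{t\ge0:\ e^{-2at}Y_t=\delta\}$$

is therefore almost surely finite, and

$$Y_t\ge\delta\ \text{ on }[0,\tau],\qquad e^{-2a\tau}Y_\tau=\delta. \tag{2}$$

Furthermore,

$$W_{\tau_\delta}\to W\quad\text{a.s. as }\delta\downarrow0. \tag{3}$$

To see this, note that $\tau_\delta$ increases to some $\zeta\le\infty$. If $\zeta=\infty$, (3) is immediate. If $\zeta<\infty$, then $W_{\tau_\delta}=\delta e^{a\tau_\delta}\to0$. Thus $W_\zeta=0$, and $W=0$ by absorption.

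We keep $\delta$ fixed until the last line of the proof. Write $Z=X^\varepsilon/\varepsilon$, suppressing its dependence on $\varepsilon$. Then

$$dZ_t=f_\varepsilon(Z_t)\,dt+\sqrt{\sigma_\varepsilon(Z_t)}\,dB_t,\qquad Z_0=1,$$

where $f_\varepsilon(x)=f(\varepsilon x)/\varepsilon$ and $\sigma_\varepsilon(x)=\sigma(\varepsilon x)/\varepsilon$. These functions satisfy (A1) and (A2) with the same constants, and

$$f_\varepsilon(x)\le ax,\qquad \sigma_\varepsilon(x)\le Lx,\qquad |f_\varepsilon(x)-ax|+|\sigma_\varepsilon(x)-bx|\le\varepsilon Lx^2. \tag{4}$$

### Step 3. Before $\tau$, the process $Z$ follows $Y$

Let $D=Z-Y$. By Itô's formula, the drift of $D^2+\varepsilon^2$ is

$$2D\big(f_\varepsilon(Z)-f_\varepsilon(Y)\big)+2D\big(f_\varepsilon(Y)-aY\big)+\Big(\sqrt{\sigma_\varepsilon(Z)}-\sqrt{bY}\Big)^2 .$$

By (A2) and (4), $|\sigma_\varepsilon(Z)-bY|\le L(|D|+\varepsilon Y^2)$. Also $(\sqrt u-\sqrt v)^2\le(u-v)^2/v$ for $u\ge0$ and $v>0$. Using (A1) and (4) for the first two terms, we find that on $[0,\tau]$ the drift is at most

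$$2aD^2+2\varepsilon|D|\,LY^2+\frac{L^2(|D|+\varepsilon Y^2)^2}{bY}\ \le\ k(Y)\,(D^2+\varepsilon^2), \tag{5}$$

where $k(y)=2a+Ly^2+L^2(1+y^4)/(by)$. The inequality in (5) uses $2\varepsilon|D|\le D^2+\varepsilon^2$ and Cauchy–Schwarz.

For $t\le\tau$ put $A_t=\int_0^tk(Y_s)\,ds$. The random variable $A_\tau$ does not depend on $\varepsilon$. It is finite because $Y$ is continuous and positive on $[0,\tau]$.

By (5), the nonnegative process $e^{-A_t}(D_t^2+\varepsilon^2)$, stopped at $\tau$, has nonpositive drift. It starts at $\varepsilon^2$, so (M) with $\lambda=\varepsilon$ gives $\mathsf P(D_\tau^2>\varepsilon e^{A_\tau})\le\varepsilon$. Hence

$$Z_\tau\xrightarrow[\varepsilon\to0]{\mathsf P}Y_\tau. \tag{6}$$

### Step 4. After $\tau$, the process $Z$ follows the flow

For $t\ge\tau$ let $z_t=\varepsilon^{-1}\phi_{t-\tau}(\varepsilon Y_\tau)$, so that $\dot z=f_\varepsilon(z)$ and $z_\tau=Y_\tau$. With $c=L/a$, define

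$$S_t=e^{-2at}\big[(Z_t-z_t)^2+cZ_t\big],\qquad t\ge\tau. \tag{7}$$

By Itô's formula, the drift of $S$ is $e^{-2at}$ times

$$\Big[2(Z-z)\big(f_\varepsilon(Z)-f_\varepsilon(z)\big)-2a(Z-z)^2\Big]+\Big[\sigma_\varepsilon(Z)+cf_\varepsilon(Z)-2acZ\Big].$$

The first bracket is nonpositive by (A1). By (4), the second is at most $(L+ac-2ac)Z=0$.

By (2) and (6), $S_\tau\to c\delta$ in probability as $\varepsilon\to0$. Apply (M) to $(S_{\tau+t})_{t\ge0}$, with the filtration shifted by $\tau$, and use bounded convergence. For every $\eta>0$ this gives

$$\limsup_{\varepsilon\to0}\ \mathsf P\Big(\sup_{t\ge\tau}S_t>\eta^2\Big)\le\frac{c\delta}{\eta^2}. \tag{8}$$

### Step 5. Conclusion

Work on the event $\{\tau\le T_\varepsilon\}$, whose probability tends to $1$. Let $t\ge0$ and $u=T_\varepsilon+t$. Since $\varepsilon=e^{-aT_\varepsilon}$,

$$e^{-at}|X^\varepsilon_u-\varepsilon z_u|=e^{-au}|Z_u-z_u|\le\sqrt{S_u}.$$

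Since $\varepsilon Y_\tau=W_\tau e^{-a(T_\varepsilon-\tau)}$,

$$\varepsilon z_u=\phi_t\big(\phi_{T_\varepsilon-\tau}(\varepsilon Y_\tau)\big)=\phi_t\big(H_{T_\varepsilon-\tau}(W_\tau)\big).$$

By (1) and the $1$-Lipschitz property of $H_{T_\varepsilon-\tau}$, it follows that

$$\Delta_\varepsilon\le\sup_{u\ge\tau}\sqrt{S_u}+|W_\tau-W|+\big|H_{T_\varepsilon-\tau}(W)-H(W)\big|.$$

The last term tends to $0$ almost surely as $\varepsilon\to0$, by Step 1. Therefore (8) yields

$$\limsup_{\varepsilon\to0}\ \mathsf P(\Delta_\varepsilon>3\eta)\le\frac{c\delta}{\eta^2}+\mathsf P\big(|W_{\tau_\delta}-W|>\eta\big).$$

The left side does not depend on $\delta$, and by (3) the right side tends to $0$ as $\delta\downarrow0$. This proves the theorem. $\qquad\blacksquare$

## 4. Complements

Nothing in this section is used in the proof above.

**The formula for $H$.** The explicit description of $H$ in [1] can be recovered in a few lines. Let $x^*\in(0,\infty]$ be the first positive zero of $f$, with $x^*=\infty$ if there is none. On the invariant interval $(0,x^*)$ set

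$$G(y)=\frac1a\log y+\int_0^y\Big(\frac1{f(v)}-\frac1{av}\Big)\,dv.$$

The integrand is bounded near $0$ by (A3). Since $G'=1/f>0$, the function $G$ is strictly increasing and $G(\phi_t(y))=G(y)+t$. For $x>0$ and large $t$ we get

$$G(H_t(x))=G(xe^{-at})+t\ \xrightarrow[t\to\infty]{}\ a^{-1}\log x.$$

As $H_t(x)$ decreases and $G(0+)=-\infty$, the limit $H(x)$ lies in $(0,x^*)$. Hence $H(x)=G^{-1}(a^{-1}\log x)$. The convergence $H_t\to H$ is uniform on compact sets, because every $H_t$ is $1$-Lipschitz.

**The weaker hypotheses.** We did not assume that $\sigma$ is bounded. The theorem therefore applies directly to the logistic Feller diffusion considered in [2], where $f(x)=ax(1-x)$ and $\sigma(x)=x$.

We also did not assume differentiability away from $0$. The two Wright–Fisher examples of [1] have $\sigma(x)=x(1-x)$ on $[0,1]$, with $f(x)=ax(1-x)$ or $f(x)=ax(1-x)(1-2x)$. Both satisfy (A1)–(A3) when the coefficients are extended by zero for $x>1$.
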